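\documentclass[1p]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A characterization of the weights for rough homogeneous singular integrals with unbounded kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Necessary and sufficient conditions are given for the weighted boundedness of rough homogeneous singular integrals $T_\Omega$ with unbounded $\Omega$. If $\Lambda\ge2$ belongs to $L\log L(\Sph)$ and $1<p<\infty$, then all the $T_\Omega$ with $|\Omega|\le\Lambda$ are bounded on $L^p(w)$ if and only if the positive averages
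\[
\frac1N\int_{r<|y|<r\Lambda(y')^N}\frac{\Lambda(y')}{|y|^n}f(x-y)\,dy,\qquad r>0,\quad N=1,2,\dots,
\]
are uniformly bounded on $L^p(w)$. This condition is equivalent to a factorization of Jones type. For $w\in A_p$ it also decides the boundedness of each individual $T_\Omega$ whose kernel is bounded on one side. The weights that are admissible for every $\Omega\in L^q(\Sph)$, $1<q<\infty$, are characterized as well.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

Let $n\ge2$ and $1<p<\infty$. By a weight we mean a locally integrable function $w$ on $\R^n$ which is positive almost everywhere, and we always write $\sigma=w^{1-p'}$. Muckenhoupt's condition
\[
[w]_{A_p}:=\sup_B\Big(\frac1{|B|}\int_Bw\Big)\Big(\frac1{|B|}\int_B\sigma\Big)^{p-1}<\infty
\]
says exactly that the averages over balls are uniformly bounded on $L^p(w)$. The classical theory shows that this property of positive operators is equivalent to the boundedness of the Hardy--Littlewood maximal function $M$ \cite{M}, to that of the Hilbert or Riesz transforms \cite{HMW,CF}, and to a factorization of $w$ into $A_1$ weights \cite{J}.

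Consider now a function $\Omega\in L^1(\Sph)$ with mean zero. With $y'=y/|y|$, put
\[
T^{a,b}_\Omega f(x)=\int_{a<|y|<b}\frac{\Omega(y')}{|y|^n}f(x-y)\,dy,\qquad T_\Omega f=\lim_{a\to0,\,b\to\infty}T^{a,b}_\Omega f .
\]
The limit exists everywhere if $f\in C_c^\infty$, and boundedness of $T_\Omega$ refers to these functions. The associated maximal operators are
\[
T_\Omega^*f=\sup_{0<a<b}|T^{a,b}_\Omega f|,\qquad M_\Omega f(x)=\sup_{r>0}\frac1{r^n}\int_{|y|<r}|\Omega(y')f(x-y)|\,dy .
\]
A. P. Calder\'on and A. Zygmund \cite{CZ} proved that $T_\Omega$ is bounded on $L^p$ when $\Omega\in L\log L$. If $\Omega\in L^\infty$, then every $A_p$ weight is admissible, by a theorem of J. Duoandikoetxea and J. L. Rubio de Francia \cite{DR}. The quantitative side of that theorem has been studied in depth. The $A_p$ bounds of \cite{HRT} were followed by the $A_1$ theory of C. P\'erez, I. P. Rivera-R\'{\i}os and L. Roncal \cite{PRR}, which was sharpened in \cite{LPRR}. The optimal power of $[w]_{A_2}$ is now known to be $3/2$, see P. Honz\'{\i}k and A. K. Lerner \cite{HL} and the references there.

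For unbounded $\Omega$ the $A_p$ condition is not enough, and one has to ask first which weights are admissible. The question goes back to B. Muckenhoupt and R. L. Wheeden \cite{MW}, who determined the power weights that work for all $\Omega\in L^q$. For general weights, D. K. Watson \cite{W1} and Duoandikoetxea \cite{D} showed that $w\in A_{p/q'}$ is sufficient. Further sufficient conditions follow from sparse bounds \cite{CCDO}; see also \cite{LTZ} for a joint reverse H\"older condition on $w$ and $\sigma$ for a related operator. Sufficient conditions adapted to a given kernel were formulated in terms of $M_\Omega$ in \cite{D,Ho,W2}. Watson and Wheeden \cite{WW} formulated others in terms of rectangles covering a starlike set attached to $\Omega$ (see also \cite{O}). A characterization is available when all kernels in $L\log L$ are allowed at once, and it is the $A_p$ condition on lines \cite[Theorem 1.1]{ZFJ}. To our knowledge, no necessary and sufficient condition was known for a general unbounded kernel or majorant, nor for the class $L^q$.

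In this paper we give such conditions. Call $\Lambda$ a \textit{majorant} if $\Lambda\ge2$ on $\Sph$ and $\int\Lambda\log\Lambda<\infty$. For $r>0$ and $N=1,2,\dots$ define
\begin{equation}\label{eq:mu}
\mu_{r,N}(y)=\frac1N\,\frac{\Lambda(y')}{|y|^n}\,\chi_{\{r<|y|<r\Lambda(y')^N\}},\qquad \M_\Lambda f=\sup_{r,N}\mu_{r,N}*|f| .
\end{equation}
All these kernels have the same integral, namely $\int\Lambda\log\Lambda$, so they define averaging operators. We say that $w\in A_p(\Lambda)$ if the operators $f\mapsto\mu_{r,N}*f$ are uniformly bounded on $L^p(w)$. For a function $\omega$ on the sphere, let $\bar\omega$ be its mean, $\omega^\circ=\omega-\bar\omega$ and $\tilde\omega(\theta)=\omega(-\theta)$. We say that $w\in A_1(\Lambda)$ if $\M_{\tilde\Lambda}w\le Cw$ a.e. For bounded $\Lambda$ these are the usual classes $A_p$ and $A_1$. Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
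Let $\Lambda$ be a majorant, $1<p<\infty$, and let $w$ be a weight. The following are equivalent.
\begin{enumerate}
\item[(a)] $T_\Omega$ is bounded on $L^p(w)$ for every $\Omega$ with mean zero and $|\Omega|\le\Lambda$.
\item[(b)] $w\in A_p$ and the single operator $T_{\Lambda^\circ}$ is bounded on $L^p(w)$.
\item[(c)] $w\in A_p(\Lambda)$.
\item[(d)] $\M_\Lambda$ is bounded on $L^p(w)$ and $\M_{\tilde\Lambda}$ is bounded on $L^{p'}(\sigma)$.
\item[(e)] $w=w_1w_2^{1-p}$ with $w_1\in A_1(\Lambda)$ and $w_2\in A_1(\tilde\Lambda)$.
\end{enumerate}
When they hold, $T^*_\Omega$ and $M_\Omega$ are bounded on $L^p(w)$ for every $\Omega$ as in (a).
\end{theorem}

For $w=1$ condition (c) is trivial, and we recover the $L\log L$ theorem of \cite{CZ}. Taking $w_2=1$ in (e), we see that an $A_1(\Lambda)$ weight is admissible for all $1<p<\infty$. For individual operators we obtain the following.

\begin{corollary}\label{cor:single}
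Let $\Omega\in L\log L(\Sph)$ be real, with mean zero, and bounded from below or from above. If $w\in A_p$, then $T_\Omega$ is bounded on $L^p(w)$ if and only if $w\in A_p(2+|\Omega|)$.
\end{corollary}

For a single kernel that is unbounded in both directions, we only assert that this condition is sufficient.

The key to these results is that a kernel bounded from below acts like a positive one, up to an error that satisfies \textit{all} the $A_p$ estimates. We write $t^-=\max(-t,0)$.

\begin{theorem}\label{thm:oneside}
Let $\Omega\in L\log L(\Sph)$ be real, with mean zero, and bounded from below. For every $1<p<\infty$ and every $w\in A_p$ there is a constant $C$ such that
\[
\Big\|\sup_{0<a<b}\big(T_\Omega^{a,b}f\big)^-\Big\|_{L^p(w)}\le C\|f\|_{L^p(w)},\qquad 0\le f\in C_c^\infty .
\]
\end{theorem}

When $\Omega$ ranges over $L^q$, the long radial intervals in \eqref{eq:mu} can be dispensed with: it is enough to test one length in each direction. For $f,g\ge0$ and $\theta\in\Sph$ put
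\[
X(f,g)(\theta)=\sup_{r>0}\frac1r\int_0^r\int_{\R^n}f(x-t\theta)g(x)\,dx\,dt .
\]

\begin{theorem}\label{thm:Lq}
Let $1<p,q<\infty$ and let $w$ be a weight. Then $T_\Omega$ is bounded on $L^p(w)$ for every $\Omega\in L^q(\Sph)$ with mean zero if and only if there is a constant $\mathsf K$ such that
\begin{equation}\label{eq:X}
\|X(f,g)\|_{L^{q'}(\Sph)}\le \mathsf K\,\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)},\qquad f,g\ge0 .
\end{equation}
\end{theorem}

By duality, \eqref{eq:X} is the uniform boundedness on $L^p(w)$ of the averages over starlike sets
\[
\int_{\Sph}\frac{\lambda(\theta)}{r(\theta)}\int_0^{r(\theta)}f(x-t\theta)\,dt\,d\theta,
\]
where $\lambda\ge0$, $\|\lambda\|_{L^q}\le1$, and $r(\theta)>0$ is an arbitrary measurable function.

Our last result shows that $\M_\Lambda$ cannot be replaced by the usual rough maximal operator in Theorem \ref{thm:main}. It also shows that the reverse H\"older property fails for $A_p(\Lambda)$. Hence no condition that is stable under $w\mapsto w^{1+\eta}$ for small $\eta$, as $A_{p/q'}$ is, can describe the admissible weights.

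\begin{theorem}\label{thm:ex}
Let $1<p<\infty$. There are $q>1$, a weight $w\in A_1$ and majorants $\Gamma_1,\Gamma_2\in L^q(\Sph)$ such that:
\begin{enumerate}
\item[(i)] $M_{\Gamma_1}$ is bounded on $L^p(w)$ and $M_{\tilde\Gamma_1}$ is bounded on $L^{p'}(\sigma)$, but $T_{\Gamma_1^\circ}$ is unbounded on $L^p(w)$;
\item[(ii)] $w\in A_p(\Gamma_2)$, but $w^{1+\eta}\notin A_p(\Gamma_2)$ for every $\eta>0$.
\end{enumerate}
\end{theorem}

Several of our tools are borrowed. Smoothing the dyadic pieces of the kernel and interpolating with change of measure is the method of \cite{DR,W1,HRT,PRR}. Here it is applied only to bounded parts of the kernel, because it would require a higher power of $w$. Splitting the kernel at a height that depends on the frequency is standard in the $L\log L$ theory. The bootstrap in Lemma \ref{lem:boot} is modelled on \cite{NSW,DR}, and the factorization algorithm is that of \cite{CJR}. The new ingredients are the one-sided estimate, the comparison with positive kernels that follows from it, and the absorption argument in Lemma \ref{lem:onelength}.

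Section \ref{sec:prelim} fixes the notation and lists the known facts that we use. The main estimates are in Section \ref{sec:lemmata}, and the results stated above are deduced in Section \ref{sec:proofs}.

\section{Preliminaries and notation}\label{sec:prelim}

Constants $C$ may depend on $n$, on the exponents, on $[w]_{A_p}$, and on the majorant when one has been fixed. We write $\langle f,g\rangle=\int fg$ and $h_{(u)}(x)=2^{-un}h(2^{-u}x)$. The letters $I,J$ denote finite intervals of $\Z$, possibly empty.

\subsection{Facts about $A_p$ weights}

Let $w\in A_p$, so that $\sigma\in A_{p'}$. The following facts can be found in \cite{GR}, unless another source is given.
\begin{enumerate}
\item[(W1)] For some $\delta>0$ we have $w^{1+\delta}\in A_{p-\delta}$.
\item[(W2)] $M$ is bounded on $L^p(w;\ell^2)$ \cite{AJ}. Its norm on $L^p(w)$ is at most $c_{n,p}[w]_{A_p}^{1/(p-1)}$ \cite{B}.
\item[(W3)] If $h$ is a Schwartz function with $\int h=0$, then $f\mapsto(h_{(u)}*f)_{u\in\Z}$ is bounded from $L^p(w)$ to $L^p(w;\ell^2)$.
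\item[(W4)] If $U\in L^p(w)$, then $\|U\|_{L^p(w)}\le C\|U^\#\|_{L^p(w)}$, where $U^\#$ is the Fefferman--Stein sharp maximal function.
\end{enumerate}
Conversely, $w\in A_p$ whenever the Riesz transforms are bounded on $L^p(w)$. We denote by $M_\theta$ the one-dimensional maximal operator along the lines of direction $\theta$. It is bounded on $L^r(\R^n;\ell^2)$, $1<r<\infty$, uniformly in $\theta$.

\subsection{Dyadic pieces of a homogeneous kernel}

For $\omega\in L^1(\Sph)$ and $k\in\Z$ let $K_k^\omega(y)=\omega(y')|y|^{-n}\chi_{\{2^k<|y|\le2^{k+1}\}}$, so that
\[
K_k^\omega*f(x)=\int_{\Sph}\omega(\theta)\int_{2^k}^{2^{k+1}}f(x-t\theta)\frac{dt}t\,d\theta .
\]
Then
\begin{equation}\label{eq:size}
|K_k^\omega*f|\le C\|\omega\|_\infty Mf,\qquad |K_k^\omega*f|\le C\int|\omega(\theta)|M_\theta f\,d\theta .
\end{equation}
Since $|\int_1^2e^{-it\theta\cdot\xi}\,dt/t|\le C|\theta\cdot\xi|^{-1/2}$, we also have
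\begin{equation}\label{eq:fourier}
|\widehat{K_k^\omega}(\xi)|\le C\|\omega\|_\infty|2^k\xi|^{-1/2}.
\end{equation}
Note that $K_k^1*K_k^1\ge c2^{-kn}$ on $B(0,2^k)$. Therefore
\begin{equation}\label{eq:annuli}
\text{if the operators $f\mapsto K_k^1*f$ are uniformly bounded on $L^p(w)$, then $w\in A_p$.}
\end{equation}

Given a majorant $\Lambda$, put $E_m=\{2^m\le\Lambda<2^{m+1}\}$ and $\Lambda_m=\Lambda\chi_{E_m}$ for $m\ge1$. The dyadic version of \eqref{eq:mu} is
\[
W_{u,N}=\sum_{m\ge1}\ \sum_{k=u}^{u+N(m+1)}K_k^{\Lambda_m},\qquad u\in\Z .
\]
Comparing supports, we find that
\begin{equation}\label{eq:Wmu}
N\mu_{r,N}\le W_{u,N}\le4N\mu_{2^u,4N}\qquad\text{if }2^u\le r<2^{u+1}.
\end{equation}
We let $W^J_{u,N}$ be the same sum restricted to $k\in J$, and we put $T_Jf=\sum_{k\in J}K_k^{\Lambda^\circ}*f$. If $f\in C_c^\infty$, then $T_Jf\to T_{\Lambda^\circ}f$ pointwise as $J\uparrow\Z$.

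\subsection{Littlewood--Paley operators}

Fix a radial $\phi\in C_c^\infty(B(0,1/8))$ with $\phi\ge0$ and $\int\phi=1$. Then $\widehat\phi(\xi)>0$ for $|\xi|\le2$. Fix also a real radial Schwartz function $\zeta$ such that $\widehat\zeta$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_u\widehat\zeta(2^u\xi)^3=1$ for $\xi\ne0$. Put $S_uf=\phi_{(u)}*f$ and $Q_uf=\zeta_{(u)}*f$. The mean value theorem and cancellation give the standard bounds
\begin{gather}
|K_k^{\omega^\circ}*Q_uf|\le C\|\omega\|_12^{k-u}Mf\qquad(k\le u),\label{eq:low}\\
|S_kQ_uf|\le C\min(1,2^{u-k})Mf,\qquad|Q_uf-S_kQ_uf|\le C\min(1,2^{k-u})Mf .\label{eq:SQ}
\end{gather}

For a sequence of functions $(h_k)$, let $V(h_k)=\sup_I|\sum_{k\in I}h_k|$. If $w\in A_p$, $s\in\Z$, and $(g_k)$ is a finitely supported sequence in $L^2$, then
\begin{equation}\label{eq:partial}
\|V(Q_{k-s}g_k)\|_{L^p(w)}\le C\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_{L^p(w)} .
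\end{equation}
To see this, restrict $k$ to a residue class modulo $3$. The Fourier supports are then separated, so every partial sum is the difference of two smooth averages of the full sum $h$. It is therefore bounded by $CMh$. The norm of $h$ is estimated by duality, using (W3) for $\sigma$.

\section{Lemmata}\label{sec:lemmata}

\subsection{Estimates with decay for bounded kernels}

The first lemma is essentially contained in \cite{DR}.

\begin{lemma}\label{lem:decay}
Let $w\in A_p$. There is $\varepsilon\in(0,1)$ such that, for all $s\in\Z$ and all sequences with $\|\omega_k\|_\infty\le1$,
\[
\Big\|\Big(\sum_k|K_k^{\omega_k}*Q_{k-s}f|^2\Big)^{1/2}\Big\|_{L^p(w)}\le C2^{-\varepsilon s}\|f\|_{L^p(w)} .
\]
\end{lemma}

\begin{proof}
On unweighted $L^2$ the inequality holds with constant $C2^{-s/2}$, by \eqref{eq:fourier}. By \eqref{eq:size}, (W2) and (W3), it holds on $L^{p_1}(v)$ with a constant independent of $s$ whenever $v\in A_{p_1}$. Take
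\[
\frac1p=\frac\vartheta2+\frac{1-\vartheta}{p_1},\qquad v=w^{p_1/((1-\vartheta)p)} .
\]
By (W1), $v\in A_{p_1}$ if $\vartheta>0$ is small. Interpolation with change of measure \cite[Chapter 5]{BL} gives the result with $\varepsilon=\vartheta/2$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $0\le\omega_k\le\lambda\le H$, with only finitely many $\omega_k$ different from zero, and let $\beta=\int\lambda$. For an integer $\ell\ge1$, put $\nu_k=K_k^{\omega_k^\circ}$ and $\nu_k'=\nu_k*\phi_{(k-\ell)}$. If $w\in A_p$ and $1<r<\infty$, then
\begin{align}
\|V((\nu_k-\nu_k')*f)\|_{L^p(w)}&\le CH2^{-\varepsilon\ell}\|f\|_{L^p(w)},\label{eq:high}\\
\|V(\nu_k'*f)\|_{L^r}&\le C\ell\beta\|f\|_{L^r}.\label{eq:unw}
\end{align}
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty$. Insert $f=\sum_{s\in\Z}Q_{k-s}^3f$ in the $k$-th term, and apply \eqref{eq:partial} for each $s$.

For \eqref{eq:high}, the functions to which \eqref{eq:partial} is applied are $g_k=(\mathrm{Id}-S_{k-\ell})Q_{k-s}(\nu_k*Q_{k-s}f)$. By \eqref{eq:SQ},
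\[
|g_k|\le C\min(1,2^{s-\ell})M(\nu_k*Q_{k-s}f).
\]
By (W2) and Lemma \ref{lem:decay}, the operator norm is at most $CH\sum_s\min(1,2^{s-\ell})2^{-\varepsilon s}\le CH2^{-\varepsilon\ell}$.

For \eqref{eq:unw}, the functions are $g_k=\nu_k*S_{k-\ell}Q_{k-s}^2f$. If $s\le0$, then \eqref{eq:low} gives $|g_k|\le C\beta2^sMM(Q_{k-s}f)$. If $s>0$, then \eqref{eq:size} and \eqref{eq:SQ} give
\[
|g_k|\le C\min(1,2^{\ell-s})\int(\lambda(\theta)+\bar\lambda)\,M_\theta M(Q_{k-s}f)\,d\theta .
\]
Use Minkowski's inequality, the $\ell^2$-valued bounds for $M_\theta$ and $M$, and (W3). The sum over $s$ of the resulting constants is at most $C\ell\beta$.
\end{proof}

\subsection{A one-sided estimate}

For a sequence $\vec\omega=(\omega_k)_{k\in\Z}$ of real integrable functions on the sphere, define
\[
U_{\vec\omega}F=\sup_I\Big(\sum_{k\in I}K_k^{\omega_k^\circ}*F\Big)^- .
\]
We write $U_\omega$ if $\omega_k=\omega$ for all $k$. In this subsection and the next, $F$ is nonnegative, bounded and compactly supported.

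\begin{lemma}\label{lem:oneside}
Let $w\in A_p$, and suppose that $0\le\omega_k\le\lambda\le H$ for all $k$. Put $\beta=\int\lambda$. Then for every integer $\ell\ge1$,
\[
\|U_{\vec\omega}F\|_{L^p(w)}\le C\big(\ell\beta+H2^{-\varepsilon\ell}\big)\|F\|_{L^p(w)} .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that only finitely many $\omega_k$ are nonzero. In view of \eqref{eq:high}, it suffices to show that
\[
U=\sup_I\Big(\sum_{k\in I}\nu_k'*F\Big)^-
\]
satisfies $\|U\|_{L^p(w)}\le C\ell\beta\|F\|_{L^p(w)}$. We estimate the sharp maximal function of $U$.

The kernel $\nu_k'$ is supported in $B(0,2^{k+2})$. Since $\omega_k\ge0$ and $\phi\ge0$, we have $\nu_k'\ge-C\beta2^{-kn}$. As $F\ge0$, this gives
\begin{equation}\label{eq:pos}
\nu_k'*F\ge-C\beta MF .
\end{equation}
Let $P$ be a cube with centre $z$ and side length in $(2^{j-1},2^j]$. From $\|\nabla\nu_k'\|_\infty\le C\beta2^{-(k-\ell)(n+1)}$ we get
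\[
|\nu_k'*F(x)-\nu_k'*F(z)|\le C\beta2^{(n+1)\ell+j-k}MF(x),\qquad x\in P,\quad k\ge j .
\]
Put $j'=j+(n+1)\ell$. It follows that
\begin{equation}\label{eq:far}
\sum_{k>j'}|\nu_k'*F(x)-\nu_k'*F(z)|\le C\beta MF(x),\qquad x\in P .
\end{equation}
Define the constant
\[
c_P=\sup_{I\subset(j',\infty)}\Big(\sum_{k\in I}\nu_k'*F(z)\Big)^- .
\]
By \eqref{eq:far}, $U\ge c_P-C\beta MF$ on $P$.

For the opposite bound, split an interval $I$ into its parts in $(-\infty,j]$, $(j,j']$ and $(j',\infty)$, and use the subadditivity of $t\mapsto t^-$. On $P$, the first part involves only $F\chi_{17P}$. The second part has at most $(n+1)\ell$ terms, and we need only a \textit{lower} bound for each of them, which is \eqref{eq:pos}. The third part is handled by \eqref{eq:far}. Altogether,
\[
|U-c_P|\le V\big(\nu_k'*(F\chi_{17P})\big)+C\ell\beta MF\qquad\text{on }P .
\]
By (W1) we can choose $1<r<p$ with $w\in A_{p/r}$. Averaging over $P$ and using H\"older's inequality and \eqref{eq:unw}, we obtain
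\[
U^\#\le C\ell\beta\big(M(F^r)^{1/r}+MMF\big).
\]
There are finitely many kernels, so $U$ is bounded by a multiple of $MF$ and belongs to $L^p(w)$. Now (W4) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:LlogL}
Let $w\in A_p$ and $0\le\omega_k\le\lambda$, where $\lambda\in L\log L$. Put $D_0=\{\lambda<2\}$ and $D_m=\{2^m\le\lambda<2^{m+1}\}$ for $m\ge1$. Then
\[
\|U_{\vec\omega}F\|_{L^p(w)}\le\sum_{m\ge0}\|U_{\vec\omega\chi_{D_m}}F\|_{L^p(w)}\le C\Big(1+\int\lambda\log(e+\lambda)\Big)\|F\|_{L^p(w)} .
\]
\end{lemma}

\begin{proof}
The first inequality follows from subadditivity. For the $m$-th term, apply Lemma \ref{lem:oneside} with $H=2^{m+1}$ and $\ell=\lceil2(m+1)/\varepsilon\rceil$. The constant obtained is at most $C\big((m+1)\int_{D_m}\lambda+2^{-m}\big)$, and we sum over $m$.
\end{proof}

\subsection{Comparison between $T_J$ and the positive kernels}

\begin{lemma}\label{lem:compare}
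Let $\Lambda$ be a majorant and $w\in A_p$. For every $F$ there is a function $\mathcal EF$ with $\|\mathcal EF\|_{L^p(w)}\le C\|F\|_{L^p(w)}$ such that, for all $J$,
\[
\sup_{u,N}\frac1N\,W^J_{u,N}*F\le|T_JF|+\mathcal EF .
\]
\end{lemma}

\begin{proof}
Let $I_m=J\cap[u,u+N(m+1)]$. The set $J\setminus I_m$ consists of at most two intervals. Using \eqref{eq:size} for the mean of $\Lambda_m$, we get
\begin{align*}
\sum_{k\in I_m}K_k^{\Lambda_m}*F&\le\sum_{k\in I_m}K_k^{\Lambda_m^\circ}*F+CNm\|\Lambda_m\|_1MF\\
&\le\sum_{k\in J}K_k^{\Lambda_m^\circ}*F+2U_{\Lambda_m}F+CNm\|\Lambda_m\|_1MF .
\end{align*}
Sum over $m$. The first terms on the right add up to $T_JF$, and $\sum_mm\|\Lambda_m\|_1<\infty$. So we may take $\mathcal EF=2\sum_mU_{\Lambda_m}F+CMF$, whose norm is controlled by Lemma \ref{lem:LlogL}.
\end{proof}

\begin{lemma}\label{lem:boot}
Let $\Lambda$ be a majorant and $w\in A_p$. There is an integer $N$, depending only on $n$, $p$ and $[w]_{A_p}$, with the following property. If the operators $f\mapsto W_{u,N}*f$, $u\in\Z$, have norm at most $B$ on $L^p(w)$, then $T_{\Lambda^\circ}$ has norm at most $C(1+B)$ on $L^p(w)$.
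\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to bound the norm $A$ of $T_J$ uniformly in $J$. Passing to adjoints replaces $(p,w,\Lambda)$ by $(p',\sigma,\tilde\Lambda)$, so we may assume that $p\le2$. Take $N=\lceil2/\varepsilon\rceil$, with $\varepsilon$ as in Lemma \ref{lem:decay}, and write $W_u=W^J_{u,N}$. Since $K_k^\Lambda\le W_{k,N}$ and $J$ is finite, $A<\infty$.

Consider the map $(f_u)\mapsto(W_u*f_u)$. On $L^p(w;\ell^p)$ it has norm at most $B$, by hypothesis. On $L^p(w;\ell^\infty)$ it has norm at most $C(1+A)$, by positivity, Lemma \ref{lem:compare} and monotone convergence. Complex interpolation gives
\begin{equation}\label{eq:ell2}
\|(W_u*f_u)\|_{L^p(w;\ell^2)}\le CB^{p/2}(1+A)^{1-p/2}\|(f_u)\|_{L^p(w;\ell^2)} .
\end{equation}

For $f,g\in C_c^\infty$ we have $\langle T_Jf,g\rangle=\sum_u\langle T_JQ_u^2f,Q_ug\rangle$. By (W3) for $\sigma$, it is therefore enough to estimate the norm of $(T_JQ_u^2f)_u$ in $L^p(w;\ell^2)$. For each $u$, the kernel of $T_J$ equals
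\[
\sum_{k\in J,\ k<u}K_k^{\Lambda^\circ}\;+\;W_u\;+\sum_{s\ge0,\ u+s\in J}K_{u+s}^{\omega_s},\qquad\text{where}\quad\omega_s=\sum_{m:\,N(m+1)<s}\Lambda_m-\bar\Lambda .
\]
Applied to $Q_u^2f$, the first sum is bounded by $CM(Q_uf)$, by \eqref{eq:low}. For the second term we use \eqref{eq:ell2}. For the third, note that
\[
\|\omega_s\|_\infty\le2^{\varepsilon s/2}+\bar\Lambda,\qquad|K_{u+s}^{\omega_s}*Q_u^2f|\le CM(K_{u+s}^{\omega_s}*Q_uf).
\]
By (W2) and Lemma \ref{lem:decay}, its contribution is at most $C\sum_{s\ge0}2^{-\varepsilon s/2}\|f\|_{L^p(w)}$. Hence
\[
A\le C+CB^{p/2}(1+A)^{1-p/2},
\]
with $C$ independent of $J$. Since $A$ is finite, $A\le C(1+B)$.
\end{proof}

\subsection{Reduction to one length in each direction}

We begin with a decomposition of the form $\langle K_k^\lambda*f,g\rangle$ in which $\lambda$, $f$ and $g$ are all localized at the same frequency. Let $\psi=\Delta\phi$, and let $Q_u'$ be the operator with multiplier $(\widehat\zeta^{\,2}/\widehat\psi)(2^u\xi)$. Its kernel is a Schwartz function with integral zero. We write $f_u=|Q_u'f|$ and $g_u=|Q_ug|$.

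\begin{lemma}\label{lem:three}
To each $\lambda\ge0$ in $L^1(\Sph)$ one can associate functions $\omega_s\ge0$ on $\Sph$, $s\ge0$, with the following properties. The function $\mathcal S\lambda=(\sum_s\omega_s^2)^{1/2}$ satisfies $\|\mathcal S\lambda\|_a\le C_a\|\lambda\|_a$ for $1<a<\infty$. For all $k\in\Z$ and $0\le f,g\in C_c^\infty$,
\[
\langle K_k^\lambda*f,g\rangle\le C\|\lambda\|_1\langle Mf,g\rangle+C\sum_{|j|\le2}\sum_{s\ge0}\langle K_{k+j}^{\omega_s}*f_{k-s},g_{k-s}\rangle .
\]
\end{lemma}

\begin{proof}
Take $0\le\rho\in C_c^\infty(1/2,4)$ with $\rho=1$ on $[1,2]$. Put $\kappa(z)=\lambda(z')\rho(|z|)$, so that $K_k^\lambda\le\kappa_{(k)}$. For $s\ge0$, the smooth function $\psi_{(-s)}*\kappa$ is supported in $\{1/4<|z|<8\}$. Define
\[
\omega_s(\theta)=\sup_{t>0}|\psi_{(-s)}*\kappa(t\theta)| .
\]
By scaling, $|\psi_{(k-s)}*\kappa_{(k)}|\le C\sum_{|j|\le2}K_{k+j}^{\omega_s}$.

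The operator $P_k=\mathrm{Id}-\sum_{u\le k}Q_u^3$ is convolution with $h_{(k)}$ for a fixed Schwartz function $h$. Hence $|\kappa_{(k)}*P_kf|\le C\|\lambda\|_1Mf$. The second assertion now follows from the identity
\[
\langle\kappa_{(k)}*f,g\rangle=\langle\kappa_{(k)}*P_kf,g\rangle+\sum_{s\ge0}\langle\psi_{(k-s)}*\kappa_{(k)}*Q_{k-s}'f,Q_{k-s}g\rangle .
\]

For the first assertion, put $\kappa^\flat(z)=\lambda(z')|z|\rho'(|z|)$ and $\psi^\flat=\operatorname{div}(z\psi)$, so that $\int\psi^\flat=0$. Differentiating
\[
\psi_{(-s)}*\kappa(tz)=\int t^n\psi_{(-s)}(ty)\,\kappa(t(z-y))\,dy
\]
at $t=1$, we get
\[
z\cdot\nabla(\psi_{(-s)}*\kappa)=\psi^\flat_{(-s)}*\kappa+\psi_{(-s)}*\kappa^\flat=:R_s .
\]
Thus $\omega_s(\theta)\le\int_{1/4}^8|R_s(t\theta)|\,dt/t$. By the inequalities of Minkowski and H\"older, and then by (W3) with $w=1$,
\[
\|\mathcal S\lambda\|_{L^a(\Sph)}\le C\Big\|\Big(\sum_s|R_s|^2\Big)^{1/2}\Big\|_{L^a(\R^n)}\le C\big(\|\kappa\|_a+\|\kappa^\flat\|_a\big)\le C\|\lambda\|_a .\qedhere
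\]
\end{proof}

For $f,g\ge0$, put $Y_k(\theta)=\int_{2^k}^{2^{k+1}}\langle f(\cdot-t\theta),g\rangle\,dt/t$. Then
\begin{equation}\label{eq:XY}
\tfrac12\sup_kY_k\le X(f,g)\le4\sup_kY_k .
\end{equation}
Consequently, \eqref{eq:X} implies that, for any functions $L_k\ge0$ on the sphere,
\begin{equation}\label{eq:star}
\sum_k\langle K_k^{L_k}*f,g\rangle=\sum_k\int L_kY_k\le2\mathsf K\Big\|\sum_kL_k\Big\|_q\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)} .
\end{equation}
In particular $w\in A_p$, by \eqref{eq:annuli}.

\begin{lemma}\label{lem:onelength}
Let $1<q<\infty$, assume \eqref{eq:X}, and let $\Lambda\in L^q$ be a majorant. Then for each $N$ the operators $f\mapsto W_{u,N}*f$, $u\in\Z$, are uniformly bounded on $L^p(w)$.
\end{lemma}

\begin{proof}
Here constants may also depend on $N$ and $\mathsf K$. Fix exponents $1<q_0<q<q_1<\infty$ and an integer $m_0\ge1$. Let $\mathcal F$ be the set of sequences $(\lambda_m)_{1\le m\le m_0}$ of nonnegative functions such that
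\[
\|\lambda_m\|_a\le2^{m+1}|E_m|^{1/a}\qquad\text{for }a=q_0,q_1 .
\]
It contains $(\Lambda_m)$. By Lemma \ref{lem:three}, there is a constant $C_0$ such that $(\mathcal S\lambda_m/C_0)\in\mathcal F$ whenever $(\lambda_m)\in\mathcal F$. We claim that every sequence in $\mathcal F$ satisfies
\begin{equation}\label{eq:F}
\sum_mm\|\lambda_m\|_1\le C,\qquad\Big\|\sum_m\lambda_m\Big\|_q\le C .
\end{equation}
Put $c_m=2^{mq}|E_m|$. Then $\sum_mc_m\le\|\Lambda\|_q^q$ and $\|\lambda_m\|_a\le2\cdot2^{m(1-q/a)}c_m^{1/a}$ for $a=q_0,q_1$. The case $a=q_0$ gives the first bound. For $j\in\Z$, Chebyshev's inequality gives
\begin{multline*}
2^{jq}\Big|\Big\{\sum_m\lambda_m>2^{j+1}\Big\}\Big|\\
\le C\Big(\sum_{m\le j}2^{-(j-m)(1-q/q_1)}c_m^{1/q_1}\Big)^{q_1}+C\Big(\sum_{m>j}2^{-(m-j)(q/q_0-1)}c_m^{1/q_0}\Big)^{q_0}.
\end{multline*}
By Young's inequality the sum over $j$ is at most $C\sum_mc_m$. This proves \eqref{eq:F}.

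Fix $u_0\in\Z$ and let $I_m=[u_0,u_0+N(m+1)]$. Let $\mathcal N$ be the supremum over $\mathcal F$ of the norm on $L^p(w)$ of convolution with $\sum_m\sum_{k\in I_m}K_k^{\lambda_m}$. It is finite by \eqref{eq:star}. It suffices to bound $\mathcal N$ independently of $u_0$ and $m_0$.

Take $(\lambda_m)\in\mathcal F$ and $0\le f,g\in C_c^\infty$ with $\|f\|_{L^p(w)}=\|g\|_{L^{p'}(\sigma)}=1$. Let $\omega_{m,s}$ be the functions associated with $\lambda_m$ in Lemma \ref{lem:three}. Put $f^*=(\sum_uf_u^2)^{1/2}$ and $g^*=(\sum_ug_u^2)^{1/2}$. By (W3), $\|f^*\|_{L^p(w)}+\|g^*\|_{L^{p'}(\sigma)}\le C$. For $0<\eta<1$ define
\[
L_{m,s}=\omega_{m,s}\chi_{\{\omega_{m,s}>\eta\mathcal S\lambda_m\}},\qquad F_u=f_u\chi_{\{f_u>\eta f^*\}},\qquad G_u=g_u\chi_{\{g_u>\eta g^*\}} .
\]
These sequences are pointwise summable:
\begin{equation}\label{eq:ell1}
\sum_sL_{m,s}\le\frac{\mathcal S\lambda_m}\eta,\qquad\sum_uF_u\le\frac{f^*}\eta,\qquad\sum_uG_u\le\frac{g^*}\eta .
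\end{equation}
Moreover, for all $k$, $\theta$, $x$ and $y$,
\begin{multline}\label{eq:cubic}
\sum_{s\ge0}\omega_{m,s}(\theta)f_{k-s}(y)g_{k-s}(x)\\
\le3\eta\,\mathcal S\lambda_m(\theta)f^*(y)g^*(x)+\sum_{s\ge0}L_{m,s}(\theta)F_{k-s}(y)G_{k-s}(x).
\end{multline}
Indeed, in the terms where one of the three factors is below its threshold, we bound that factor by the threshold and apply the Cauchy--Schwarz inequality to the other two.

Lemma \ref{lem:three} and \eqref{eq:cubic} give $\sum_m\sum_{k\in I_m}\langle K_k^{\lambda_m}*f,g\rangle\le C(\Sigma_1+\eta\Sigma_2+\Sigma_3)$, where
\begin{align*}
\Sigma_1&=\sum_m(\#I_m)\|\lambda_m\|_1\langle Mf,g\rangle,\\
\Sigma_2&=\sum_{|j|\le2}\sum_m\sum_{k\in I_m}\langle K_{k+j}^{\mathcal S\lambda_m}*f^*,g^*\rangle,\\
\Sigma_3&=\sum_{|j|\le2}\sum_{u\in\Z}\sum_m\sum_{s\ge0}\langle K_{u+s+j}^{L_{m,s}}*F_u,G_u\rangle .
\end{align*}
By \eqref{eq:F}, $\Sigma_1\le C$. In $\Sigma_2$, the terms with $k+j\in I_m$ contribute at most $C\mathcal N$, because $(\mathcal S\lambda_m/C_0)\in\mathcal F$. For each $m$ there are at most four other values of $k+j$. Their total contribution is at most $C$, by \eqref{eq:star} and \eqref{eq:F}. In $\Sigma_3$, apply \eqref{eq:star} for fixed $j$ and $u$, and then H\"older's inequality in $u$. By \eqref{eq:F} and \eqref{eq:ell1},
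\begin{align*}
\Sigma_3&\le\frac C\eta\sum_u\|F_u\|_{L^p(w)}\|G_u\|_{L^{p'}(\sigma)}\\
&\le\frac C\eta\Big\|\sum_uF_u\Big\|_{L^p(w)}\Big\|\sum_uG_u\Big\|_{L^{p'}(\sigma)}\le\frac C{\eta^3}.
\end{align*}
Thus $\mathcal N\le C\eta\mathcal N+C\eta^{-3}$, with $C$ independent of $\eta$, $u_0$ and $m_0$. Choosing $\eta$ small completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:oneside}}

Suppose that $\Omega\ge-c$. Then $\lambda=\Omega+c\ge0$ and $\lambda^\circ=\Omega$. The region $a<|y|<b$ consists of consecutive dyadic annuli and at most two incomplete ones. Each incomplete annulus contributes at least $-Cc\,Mf$ to $T_\Omega^{a,b}f$. Hence $(T_\Omega^{a,b}f)^-\le U_\lambda f+Cc\,Mf$, and Lemma \ref{lem:LlogL} applies. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:single}}

(a)$\Rightarrow$(b). The Riesz transforms are multiples of operators allowed in (a), so $w\in A_p$. Also $|\Lambda^\circ|\le C\Lambda$, so $T_{\Lambda^\circ}$ is bounded.

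(b)$\Rightarrow$(d). Let $0\le F\in C_c^\infty$. Letting $J\uparrow\Z$ in Lemma \ref{lem:compare} and using \eqref{eq:Wmu}, we get
\[
\M_\Lambda F\le|T_{\Lambda^\circ}F|+\mathcal EF .
\]
So $\|\M_\Lambda F\|_{L^p(w)}\le C'\|F\|_{L^p(w)}$ for some constant $C'$. By density and Fatou's lemma this extends to all $F\ge0$. By duality, (b) also holds for $(p',\sigma,\tilde\Lambda)$, which gives the bound for $\M_{\tilde\Lambda}$.

(d)$\Rightarrow$(e). For $h\ge0$ put
\[
Rh=\big[w^{1/p}\M_\Lambda(h^{p'}w^{-1/p})\big]^{1/p'}+\big[w^{-1/p}\M_{\tilde\Lambda}(h^pw^{1/p})\big]^{1/p}.
\]
The operator $R$ is sublinear by Minkowski's inequality, and it is bounded on $L^{pp'}(\R^n)$ by (d). Take a positive $h_0\in L^{pp'}$ and let $h=\sum_{j\ge0}(2\|R\|)^{-j}R^jh_0$. Then $Rh\le2\|R\|h$. Hence $w_1=h^pw^{1/p}\in A_1(\Lambda)$ and $w_2=h^{p'}w^{-1/p}\in A_1(\tilde\Lambda)$, and $w=w_1w_2^{1-p}$.

(e)$\Rightarrow$(c). Let $\mu=\mu_{r,N}$ and $f\ge0$. By H\"older's inequality, $(\mu*f)^p\le(\mu*w_2)^{p-1}\,\mu*(f^pw_2^{1-p})$. Using first $\M_\Lambda w_2\le C'w_2$ and then $\M_{\tilde\Lambda}w_1\le C'w_1$, we obtain
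\[
\int(\mu*f)^pw\le(C')^{p-1}\int\mu*(f^pw_2^{1-p})\,w_1\le(C')^p\int f^pw .
\]

(c)$\Rightarrow$(b). Since $K_k^1\le\mu_{2^k,1}$ a.e., \eqref{eq:annuli} shows that $w\in A_p$. Now use \eqref{eq:Wmu} and Lemma \ref{lem:boot}.

(b)$\Rightarrow$(a) and the last assertion. Splitting into real and imaginary parts, we may assume that $\Omega$ is real. The three kernels $\Lambda^\circ$ and $\Lambda^\circ\pm\Omega$ have mean zero and are bounded below by $-\bar\Lambda$. For $0\le f\in C_c^\infty$, let $H_0$ and $H_\pm$ be the corresponding suprema in Theorem \ref{thm:oneside}. Then
\[
|T_\Omega^{a,b}f|\le T_{\Lambda^\circ}^{a,b}f+H_++H_-\le T_{\Lambda^\circ}f+2H_0+H_++H_- .
\]
The second inequality comes from adding the regions $|y|<a$ and $|y|>b$. Therefore $\|T_\Omega^*f\|_{L^p(w)}\le C'\|f\|_{L^p(w)}$ for these $f$.

We have already shown that (d) holds, so each $T^{a,b}_\Omega$ is bounded on $L^p(w)$. Thus the bound for a supremum over finitely many pairs $(a,b)$ extends by density to all $f\ge0$, and then to all $f\in L^p(w)$. Monotone convergence gives the boundedness of $T_\Omega^*$, and (a) follows. Finally, $M_\Omega f\le C\M_\Lambda f$ by a decomposition into annuli. This proves the theorem.

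For the corollary, change the sign of $\Omega$ if necessary so that it is bounded from below, and let $\Lambda=2+|\Omega|$. Then $\Lambda^\circ-\Omega$ is bounded and has mean zero. By \cite{DR}, $T_{\Lambda^\circ}-T_\Omega$ is bounded on $L^p(w)$. The result follows from the equivalence of (b) and (c). \qed

\subsection{Proof of Theorem \ref{thm:Lq}}

Assume \eqref{eq:X}, so that $w\in A_p$. Given $\Omega\in L^q$, let $\Lambda=2+|\Omega|$. Lemmas \ref{lem:onelength} and \ref{lem:boot} give condition (b) of Theorem \ref{thm:main}. Hence $T_\Omega$ is bounded on $L^p(w)$.

Conversely, suppose that $T_\Omega$ is bounded for every $\Omega\in L^q$ with mean zero. By Theorem \ref{thm:main}, $w\in A_p$ and all the corresponding $T_\Omega^*$ are bounded. Fix $0\le\lambda\in L^q$, bounded compactly supported functions $f,g\ge0$, and a nonempty interval $J$. Partition the sphere into measurable sets $Z_k$, $k\in J$, such that $Y_k=\max_{i\in J}Y_i$ on $Z_k$. Put $Z_k=\emptyset$ for $k\notin J$, and let $\omega_k=\lambda-\lambda\chi_{Z_k}$. Then $0\le\omega_k\le\lambda$. Since the means of the functions $\lambda\chi_{Z_k}$ add up to $\bar\lambda$,
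\begin{align*}
\sum_{k\in J}K_k^{\lambda\chi_{Z_k}}*f&\le\sum_{k\in J}K_k^{\lambda^\circ}*f-\sum_{k\in J}K_k^{\omega_k^\circ}*f+C\|\lambda\|_1Mf\\
&\le T^*_{\lambda^\circ}f+U_{\vec\omega}f+C\|\lambda\|_1Mf .
\end{align*}
Pair this with $g$ and apply Lemma \ref{lem:LlogL}. We obtain
\[
\int\lambda\max_{k\in J}Y_k\le C_\lambda\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)},
\]
where $C_\lambda$ does not depend on $f$, $g$ or $J$. By \eqref{eq:XY} and monotone convergence,
\[
\int\lambda\,X(f,g)\le4C_\lambda\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}\qquad\text{for all }f,g\ge0 .
\]
If \eqref{eq:X} failed, there would be normalized $f_i,g_i$ and $\lambda_i\ge0$ with $\|\lambda_i\|_q=1$ and $\int\lambda_iX(f_i,g_i)>4^i$. Then $\lambda=\sum_i2^{-i}\lambda_i$ would contradict the last inequality. \qed

\subsection{Proof of Theorem \ref{thm:ex}}

For $j\ge1$ put
\[
\delta_j=2^{-10\cdot4^j},\qquad e_j=(\cos2^{-j},\sin2^{-j},0,\dots,0),\qquad\tau_j=\{\theta\in\Sph:|\theta-e_j|<\delta_j^2\}.
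\]
The caps $\tau_j$ are disjoint, and $\theta_1\ge1/2$ on each of them. If $\theta\in\tau_j$ and $i>j$, the angle between $\theta$ and $e_i$ lies in $[2^{-j-2},1]$.

\textit{The weight.} For points $z_j$ to be chosen, define
\begin{gather*}
\Sigma_j=\{z_j+te_j:t\in[10i,10i+1]\text{ for some integer }0\le i\le1/\delta_j\},\\
w_j=\max\big(1,(\delta_j+\dist(\cdot,\Sigma_j))^{-1/2}\big).
\end{gather*}
Then $1\le w_j\le\delta_j^{-1/2}$, and $w_j=1$ outside $B_j=B(z_j,30/\delta_j)$. Choose the $z_j$ on the $x_2$-axis, so far apart that:
\begin{itemize}
\item no line with direction in $\bigcup_j\tau_j$ meets two of the balls $B_j$;
\item $\dist(B_i,B_j)^n\ge2^j\int_{B_j}w_j$ whenever $i\ne j$.
\end{itemize}
Let $w=w_j$ on $B_j$ and $w=1$ elsewhere.

We claim that $[w_j]_{A_1}\le C$, and that the restriction of $w_j$ to a line making an angle $\gamma\in(0,\pi/2]$ with $e_j$ has $A_1$ constant at most $C\gamma^{-1/2}$. Let $P$ be a cube, or an interval in such a line, of diameter $d$. The function $D=\delta_j+\dist(\cdot,\Sigma_j)$ is $1$-Lipschitz. If $\sup_PD\ge2d$, then $w_j$ is comparable to a constant on $P$. Otherwise $\inf_Pw_j\ge\max(1,(2d)^{-1/2})$. In that case we use $w_j\le1+\dist(\cdot,z_j+\R e_j)^{-1/2}$. The average of the right side over $P$ is at most $1+Cd^{-1/2}$ for a cube, and $1+C(\gamma d)^{-1/2}$ for an interval. The claim follows.

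On a cube that meets two of the balls, the average of $w$ is at most $1+C\sum_j2^{-j}$. Hence $w\in A_1$.

Next we show that
\begin{equation}\label{eq:dir}
\|M_\theta\|_{L^p(w)\to L^p(w)}+\|M_\theta\|_{L^{p'}(\sigma)\to L^{p'}(\sigma)}\le C\delta_j^{-1/(2p)},\qquad\theta\in\tau_j .
\end{equation}
On each line of direction $\theta$, the weight $w$ equals $1$ or coincides with some $w_i$. If $w=1$ or $i\le j$, then $1\le w\le\delta_j^{-1/2}$ on the line, and the unweighted bound gives what we need. If $i>j$, the $A_1$ constant on the line is at most $C2^{j/2}$. By (W2) both norms on that line are then at most $C2^{Cj}\le C\delta_j^{-1/(2p)}$. Integrating over the lines proves \eqref{eq:dir}.

\textit{The kernels.} Let
\[
\Gamma=2+\sum_j\beta_j\frac{\chi_{\tau_j}}{|\tau_j|},\qquad\beta_j=a_j\delta_j^{1/(2p)} .
\]
We obtain $\Gamma_1$ by taking $a_j=2^{-j}$, and $\Gamma_2$ by taking $a_j=8^{-j}$. Since $|\tau_j|$ is comparable to $\delta_j^{2(n-1)}$, we have $\delta_j^{-1}\le\Gamma\le\delta_j^{-2n}$ on $\tau_j$ for all large $j$. It follows that $\Gamma\in L^q$ for $q=1+1/(4np)$, and that $\log\Gamma\le C4^j$ on $\tau_j$. In polar coordinates,
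\[
M_\Gamma f\le CMf+C\sum_j\frac{\beta_j}{|\tau_j|}\int_{\tau_j}M_\theta f\,d\theta,\qquad\M_\Gamma f\le CMf+C\sum_j\frac{4^j\beta_j}{|\tau_j|}\int_{\tau_j}M_\theta f\,d\theta,
\]
and the same bounds hold for $\tilde\Gamma$. By \eqref{eq:dir}, this proves the positive statements in (i) and (ii).

\textit{The lower bound.} Fix a large $j$ and write $\delta=\delta_j$. Let $G$ be the $\delta$-neighbourhood of $\Sigma_j$, and let $f$ be the characteristic function of
\[
\{z_j+te_j+v:\ v\perp e_j,\ |v|\le2\delta,\ t\in[10i+4,10i+7]\text{ for some integer }|i|\le2/\delta\}.
\]
This set and $G$ both have measure comparable to $\delta^{n-2}$. We have $w=1$ on this set and $w\ge(2\delta)^{-1/2}$ on $G$.

Let $x\in G$, $\theta\in\tau_j$ and $0<t<1/\delta$. Then $|t\theta-te_j|<\delta$. Hence $f(x-t\theta)=1$ whenever $|t-10l-5|\le1/2$ for some integer $l\ge0$. Therefore the kernel $\mu_{1,1}$ associated with $\Gamma$ satisfies
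\[
\mu_{1,1}*f\ge c\beta_j\log(1/\delta)\ge c4^j\beta_j\qquad\text{on }G .
\]
For $\eta\ge0$, the norm of $f\mapsto\mu_{1,1}*f$ on $L^p(w^{1+\eta})$ is thus at least
\[
c_\eta4^j\beta_j\delta_j^{-(1+\eta)/(2p)}=c_\eta4^ja_j\delta_j^{-\eta/(2p)} .
\]
This tends to infinity for $\Gamma_1$ when $\eta=0$, and for $\Gamma_2$ when $\eta>0$. So $w\notin A_p(\Gamma_1)$, and $w^{1+\eta}\notin A_p(\Gamma_2)$ for every $\eta>0$. Since $w\in A_p$, Theorem \ref{thm:main} shows that $T_{\Gamma_1^\circ}$ is unbounded on $L^p(w)$. \qed

\end{document}
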